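\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\V{\mathbb V}
\def\U{\mathcal U}
\def\W{\mathcal V}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\LL{\mathcal L}
\def\T{\mathcal T}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}
\def\diag{{\rm diag}}
\def\tr{{\rm tr}\,}
\def\la{\langle}
\def\ra{\rangle}
\def\st#1{\medskip\noindent{\bf #1}\ }

\begin{document}

\begin{center}
{\Large\bf Solution of the global relation and exactly solvable forced problems for the integrable spin-1 Gross-Pitaevskii system on a finite interval}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the global relation of the Fokas method for the integrable spin-1 Gross-Pitaevskii system on $[0,L]$. All smooth solutions with a given initial value are parametrized by two unconstrained functions through a $4\times4$ Riemann-Hilbert (RH) problem. Neither the existence of a solution nor any property of the zeros of the spectral functions is assumed. After a causal change of the boundary variables, which is the identity up to cubic terms, the Dirichlet, Neumann, Robin and two-point problems become linearizable with arbitrary smooth forcing. Their jump matrices depend on the prescribed data alone, and for the Dirichlet and scalar Robin conditions they are found by radicals. The solution is global in the focusing case. In the defocusing case it exists exactly up to the first zero of a Fredholm determinant. We also classify the linearizable local affine boundary conditions. There are four families, one of which has Robin parameters of opposite signs in two spin components. Any pair of them gives a problem that is solved globally, for both signs of the nonlinearity, in terms of the initial value.

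\medskip\noindent Keywords: Spin-1 Gross-Pitaevskii system; Initial-boundary value problem; Riemann-Hilbert problem; Global relation; Linearizable boundary conditions

\smallskip\noindent Mathematics Subject Classification numbers: 37K15; 35Q15; 35Q55
\end{abstract}

\section{Introduction}

The inverse scattering transform \cite{ist} solves the Cauchy problem for an integrable equation on the line by linear operations. Its counterpart for initial-boundary value (IBV) problems is the unified transform of Fokas \cite{f97}, which represents the solution by a Riemann-Hilbert (RH) problem. The jumps contain more boundary values than a well-posed problem prescribes, and the others must be recovered from the global relation. For the scalar nonlinear Schr\"odinger (NLS) equation on an interval, Fokas and Its \cite{fi04} showed that this relation is sufficient for existence, under assumptions on zeros, and converted it into a nonlinear Volterra system (see also \cite{lf12}).

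The unknown values can be eliminated algebraically only for special, {\it linearizable}, conditions. The main examples are the homogeneous Robin condition on the half-line \cite{ll,ack} and the periodic condition \cite{fl21,dfl}. In the periodic case the eliminated spectral function is a root of a quadratic equation. To our knowledge, no condition treated in this way admits an arbitrary forcing function. Forced problems have been studied by PDE estimates \cite{bsz,fll} or as perturbations of integrable problems \cite{near}, and neither approach gives a formula for the solution.

The method was extended to $3\times3$ Lax pairs by Lenells \cite{le12}, and then by Yan \cite{yanh,yan} to the $4\times4$ Lax pair of the spin-1 Gross-Pitaevskii (GP) system \cite{imw}
\be\label{gp}
\left\{\begin{array}{l}
iq_{1t}+q_{1xx}-2\alpha(|q_1|^2+2|q_0|^2)q_1-2\alpha\beta q_0^2\bar q_{-1}=0,\\[3pt]
iq_{0t}+q_{0xx}-2\alpha(|q_1|^2+|q_0|^2+|q_{-1}|^2)q_0-2\alpha\beta q_1q_{-1}\bar q_0=0,\\[3pt]
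iq_{-1t}+q_{-1xx}-2\alpha(2|q_0|^2+|q_{-1}|^2)q_{-1}-2\alpha\beta q_0^2\bar q_1=0,
\end{array}\right.\qquad \alpha^2=\beta^2=1 .
\ee
Let $\V$ be the space of complex symmetric $2\times2$ matrices with the Frobenius norm. System (\ref{gp}) is equivalent to
\be\label{nls}
iQ_t+Q_{xx}-2\alpha QQ^\dagger Q=0,\qquad Q=\begin{pmatrix}q_1&q_0\\ q_0&\beta q_{-1}\end{pmatrix}\in\V,
\ee
and is focusing for $\alpha=-1$. A {\it solution} will always be $C^\infty$ on the closed rectangle $\Omega_T=[0,L]\times[0,T]$. Its boundary values are written $u=(u_0,u_1)=(Q,Q_x)|_{x=0}$ and $v=(v_0,v_1)=(Q,Q_x)|_{x=L}$.

Theorem 3.1 of \cite{yan} represents a solution that is assumed to exist. It requires the zeros of four spectral determinants to be simple and off the contour, and its jumps involve all of $u_0,u_1,v_0,v_1$. The two linearizable conditions in \cite[Theorem 5.4]{yan} simplify the eigenfunctions but leave unknown boundary values in them. We go beyond these results in four steps.

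{\it Step 1.} We introduce {\it dressed boundary values} $f=(f_0,f_1)=\D u$ and $g=(g_0,g_1)=\D v$. The map $\D$ is causal and injective, and $\D(\epsilon u)=\epsilon u+O(\epsilon^3)$ (Proposition 2.3).

{\it Step 2.} We find the general solution of the global relation. The solutions of (\ref{nls}) with a given initial value are parametrized by two free functions through an RH problem without poles (Theorem 3.2).

{\it Step 3.} Put ${\bf f}_0=(f_0,g_0)$ and ${\bf f}_1=(f_1,-g_1)$. Let $P$ be any orthogonal projection in $\V^2$, let $P^\perp=I-P$, and let $B$ be any linear map of $\V^2$. We solve the IBV problem with the condition
\be\label{bc}
P{\bf f}_0+P^\perp({\bf f}_1-B{\bf f}_0)=h(t)
\ee
for arbitrary smooth compatible $h$ (Theorem 4.1 and Proposition 4.2). The left side covers the Dirichlet, Neumann and matrix Robin conditions, and all self-adjoint two-point conditions \cite{kuch}.

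{\it Step 4.} We determine all linearizable local affine conditions (Theorem 5.1). For these the dressing has no effect, and the classical IBV problem is solved globally from the initial value alone (Theorem 5.2).

In general (\ref{bc}) is nonlocal in time when it is written in terms of $u$ and $v$. We do not obtain a closed formula for the undressed problem with prescribed nonzero $Q(0,t)$ and $Q(L,t)$. Theorem 5.1 shows that this problem has no linearizing matrix, and Corollary 4.3 characterizes its boundary values.

Several ingredients are borrowed. The map $\D$ is an analogue, for the $t$-part of the Lax pair, of Krein's accelerant \cite{krein} and Simon's $A$-function \cite{simon}. Linear fractional evolution of Weyl functions is used for the matrix NLS equation in \cite{sakh}. That an RH problem with free boundary spectral data generates solutions on the half-line goes back to \cite{fi96}. The dressing argument is that of \cite{zs}, and both the vanishing argument and the idea of moving the contour past all poles are Zhou's \cite{zhou}. Proposition 4.2 is a matrix and forced counterpart of the quadratic equation of \cite{fl21,dfl}.

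Sec.~2 contains the spectral analysis and Sec.~3 the RH problem. Forced conditions are treated in Sec.~4 and local linearizable conditions in Sec.~5. Sec.~6 concludes.

\section{The $4\times4$ Lax pair and its spectral functions}

\subsection*{\it 2.1.\, The Lax pair and its symmetries}

Eq.~(\ref{nls}) is the compatibility condition of $\psi_x=\U\psi$ and $\psi_t=\W\psi$, where
\be\label{lax}
\U=-ik\sigma+U,\quad \W=-2ik^2\sigma+2kU+i\sigma(U_x-U^2),\quad
U=\begin{pmatrix}0&Q\\ \alpha Q^\dagger&0\end{pmatrix},\quad \sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
\ee
We split $4\times4$ matrices into $2\times2$ blocks $X_{ij}$ and write $e_1,e_2$ for the two block columns of the identity. Set
\[
\theta=kx+2k^2t,\qquad E=e^{-i\theta\sigma},\qquad N(w)=\begin{pmatrix}I&w\\0&I\end{pmatrix},\qquad
X\la w\ra=(X_{11}w+X_{12})(X_{21}w+X_{22})^{-1}.
\]
The matrices $\U,\W$ lie in the symplectic Lie algebra of $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. For $w\in\V$ the matrix $N(w)$ is symplectic, and $X\la w\ra\in\V$ whenever $X$ is symplectic. The involution
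\[
X^\sharp(k)=\Pi^{-1}\overline{X(\bar k)}\,\Pi,\qquad \Pi=\begin{pmatrix}0&I\\ \alpha I&0\end{pmatrix},
\]
is multiplicative and fixes $\U$, $\W$ and $E$. If $X^\sharp=X$, then $X(k)e_1=\Pi\overline{X(\bar k)}e_2$, so it suffices to estimate the second block column.

A function is called {\it flat} on a set if it is $O(|k|^{-n})$ there for every $n$ as $k\to\infty$. The mirror image of a set $A$ in the real axis is $A^*$, and $c$ denotes positive constants.

\subsection*{\it 2.2.\, The Riccati equations}

The {\it slope} $w=y_1y_2^{-1}$ of a $4\times2$ solution with blocks $y_1,y_2$ satisfies
\begin{align}
w_x&=-2ikw+Q-\alpha wQ^\dagger w,\label{rx}\\
w_t&=-4ik^2w+2kQ+iQ_x-i\alpha(QQ^\dagger w+wQ^\dagger Q)-\alpha w(2kQ^\dagger-iQ_x^\dagger)w.\label{rt}
\end{align}
Eq.~(\ref{rt}) makes sense for any pair $u=(u_0,u_1)$ in place of $(Q,Q_x)$.

\st{Lemma 2.1.}{\it (a) Each of (\ref{rx}) and (\ref{rt}) has a unique formal solution $\sum_{n\ge1}w_nk^{-n}$, and $w_1=Q/(2i)$, $w_2=Q_x/4$. For a solution of (\ref{nls}) the two series coincide.

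(b) Let $u\in C_c^\infty([0,\infty);\V^2)$. For $\Im k^2\ge0$ and large $|k|$, the solution of (\ref{rt}) that vanishes for large $t$ exists for all $t\ge0$. It is $\V$-valued and holomorphic in $k$, and the formal solution is its uniform asymptotic expansion. For $Q\in C_c^\infty(\mathbb R;\V)$ the same is true of the solution $w^+$ of (\ref{rx}) that vanishes to the right of the support ($\Im k\ge0$), and of the solution $w^-$ that vanishes to the left ($\Im k\le0$).

(c) Two solutions of (\ref{rt}) that are $O(1/k)$ on $[0,T]$ differ at $t=0$ by $O(e^{4ik^2T})$.}

\st{Proof.}(a) The terms $-2ikw$ and $-4ik^2w$ determine the coefficients recursively. Let $w$ be the series for (\ref{rx}), and let $e$ be the difference of the two sides of (\ref{rt}) evaluated at $w$. Zero curvature says that the two Riccati flows commute, so
\[
e_x=-2ike-\alpha(eQ^\dagger w+wQ^\dagger e).
\]
The leading coefficient of $e$ must therefore vanish, and $e=0$.

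(b) Let $d$ be the difference between $w$ and the first $n\ge3$ terms of the series. On a fixed compact interval,
\[
d_t=-4ik^2d+O\big(|d|+|k||d|^2+|k|^{1-n}\big),
\]
and $d=0$ at the right end. Integrate backwards, using $|e^{4ik^2(\tau-t)}|\le1$ for $\tau\ge t$. As long as $|d|\le1/|k|$, Gronwall's inequality gives $|d|\le c|k|^{1-n}$. Hence this bound holds on the whole interval for large $|k|$. Symmetry follows because (\ref{rt}) is invariant under transposition. Eq.~(\ref{rx}) is treated in the same way.

(c) The difference satisfies $(e^{4ik^2t}d)_t=O(|e^{4ik^2t}d|)$. $\square$

\st{Lemma 2.2.}{\it Let $y$ be a $4\times2$ solution of the relevant half of the Lax pair on an oriented horizontal or vertical segment. Suppose that $\eta=e^{-i\theta}y$ equals $e_2+O(1/k)$ at the first point. Then $\eta=e_2+O(1/k)$ on the whole segment, provided that one of the following holds:

(a) the slope of $y$ is $Q/(2ik)+O(k^{-2})$ on the segment;

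(b) $|e^{-2i\theta}|$ grows at most by a bounded factor from any point to any later point.}

\st{Proof.}Let $\mathcal A$ be $\U$ or $\W$, and let a prime denote differentiation along the segment. If $w=Q/(2ik)+O(k^{-2})$, then $\mathcal A_{21}w+\mathcal A_{22}=i\theta'+O(1/k)$. Under (a) the lower block therefore satisfies $\eta_2'=O(1/k)\eta_2$, which proves the claim.

For (b), take $w=Q/(2ik)+Q_x/(4k^2)$ and $G=N(w)+N(w)^\sharp-I$. This $w$ satisfies the Riccati equation up to $O(1/k)$, so $\mathcal AG-G'=-i\theta'G\sigma+O(1/k)$. The blocks of $\zeta=G^{-1}\eta$ thus obey
\[
\zeta_1'=-2i\theta'\zeta_1+O(1/k)\zeta,\qquad \zeta_2'=O(1/k)\zeta .
\]
By (b), the corresponding Volterra equations have kernels of size $O(1/k)$. $\square$

\subsection*{\it 2.3.\, The spectral functions of the initial value}

Extend the initial value once and for all to $Q_0\in C_c^\infty(\mathbb R;\V)$. Let $\phi(x,k)$ be the solution of $\phi_x=\U\phi$ that equals $e^{-ikx\sigma}$ to the left of the support. It is entire and symplectic, and $\phi^\sharp=\phi$. To the left of the support, $w^+=r(k)e^{-2ikx}$. By Lemma 2.1 there is $R\ge1$ such that $r$ is holomorphic for $\Im k>0$, $|k|>R$. The formal series vanishes off the support, so $r$ is flat in every strip $0<\Im k<c$. For $|k|>R$ define
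\be\label{m}
m(x,k)=\phi N(r)e^{ikx\sigma}\quad(\Im k>0),\qquad m(x,k)=\phi N(r)^\sharp e^{ikx\sigma}\quad(\Im k<0).
\ee
Then $m^\sharp=m$ and $m\la0\ra=w^\pm$ for $\pm\Im k>0$. Lemma 2.2(a) gives $m=I+O(1/k)$ on $[0,L]$. Consequently,
\be\label{near}
z\mapsto m^{\pm1}\la z\ra\ \text{ differs from the identity by $O(1/k)$ in $C^1$ on bounded subsets of $\V$.}
\ee

\subsection*{\it 2.4.\, The dressed boundary values}

Let $D_H=\{\Im k^2>H\}$. Its components in the first and third quadrants are $D_H^+$ and $D_H^-=-D_H^+$. The number $H$ is large and may be increased whenever needed. Let $\E$ be the class of $f\in C^\infty[0,\infty)$ for which there is a $c$ such that every derivative is $O(e^{ct})$. Put
\[
\hat f(k)=\int_0^\infty e^{4ik^2t}f(t)\,dt .
\]
This is the Laplace transform in $p=-4ik^2$, and $D_H^+$ corresponds to $\Re p>4H$. Integration by parts and Bromwich inversion give two standard facts.

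(L1) The transforms of functions in $\E$ are exactly the holomorphic functions on a right half-plane that have a uniform asymptotic expansion in $p^{-1},p^{-2},\dots$. The expansion is $\sum_{n\ge0}f^{(n)}(0)p^{-n-1}$.

(L2) If $f\in\E$ vanishes on $[0,T]$, then $e^{pT}\hat f$ is flat. Conversely, if $e^{pT}\hat f$ is polynomially bounded, then $f=0$ on $[0,T]$.

Let $\gamma$ be holomorphic on $D_H$ with an expansion $\sum_{n\ge1}w_nk^{-n}$. Applying (L1) to its odd and even parts, we find a unique $f=(f_0,f_1)\in\E$ with
\be\label{L}
\gamma=\LL f:=-(2k\hat f_0+i\hat f_1),\qquad f_0^{(n)}(0)=2i(-4i)^nw_{2n+1},\quad f_1^{(n)}(0)=4(-4i)^nw_{2n+2}.
\ee
Given $u\in C^\infty([0,T];\V^2)$, extend it with compact support to $[0,\infty)$. Let $\Gamma[u](k)$ be the value at $t=0$ of the solution in Lemma 2.1(b). If the extension is supported in $[0,T]$, then $\Gamma[u]=S_{12}S_{22}^{-1}$, where $S(k)$ is the usual boundary spectral function \cite{fi04,yan}. The {\it dressed boundary values} $\D u$ are defined by
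\be\label{dress}
\LL(\D u)=\Gamma[u].
\ee

\st{Proposition 2.3.}{\it (a) The restriction of $\D u$ to $[0,T]$ depends only on the restriction of $u$ to $[0,T]$.

(b) If $\D u=\D\tilde u$ on $[0,T]$, then $u=\tilde u$ on $[0,T]$.

(c) We have $\D u(0)=u(0)$, and $\D(\epsilon u)=\epsilon u+O(\epsilon^3)$ in every $C^n[0,T]$ as $\epsilon\to0$.}

\st{Proof.}Part (a) follows from Lemma 2.1(c) and (L2).

(b) Let $\Psi_t=\W\Psi$ with $\Psi(0)=I$. Put $C=N(\Gamma[u])$ on $D_H$, $C=N(\Gamma[u])^\sharp$ on $D_H^*$, and $C=I$ elsewhere. Then $\Psi Ce^{2ik^2t\sigma}=I+O(1/k)$ on $[0,T]$. For the second block column this is Lemma 2.2(a) on $D_H$ and Lemma 2.2(b) elsewhere. The same holds for $\tilde u$. By (L2), $(\Gamma[u]-\Gamma[\tilde u])e^{-4ik^2t}$ is flat for $t\le T$. Hence the entire function $\tilde\Psi\Psi^{-1}$ tends to $I$, so $\tilde\Psi=\Psi$ and $\tilde u=u$.

(c) The first claim follows from (\ref{L}). For the datum $\epsilon u$ with real $\epsilon$, the function $w/\epsilon$ solves (\ref{rt}) with $\alpha$ replaced by $\alpha\epsilon^2$. Lemma 2.1(b) holds for this equation uniformly in complex $\epsilon$ with $|\epsilon|\le1$. By Bromwich inversion, $\D(\epsilon u)/\epsilon$ extends holomorphically in $\epsilon^2$ with values in $C^n[0,T]$. At $\epsilon=0$ the equation is linear, and its solution at $t=0$ is $\LL u$. $\square$

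\section{The $4\times4$ matrix Riemann-Hilbert problem}

\subsection*{\it 3.1.\, The contour and the jump matrices}

Let $D_0$ be the domain above the curve
\[
\Sigma_0=\big\{\Im k=2R^2\big(R^2+(\Re k)^2\big)^{-1/2}\big\}.
\]
On $\Sigma_0$ we have $|k|>R$ and $|\Im k^2|<4R^2$. For $H\ge5R^2$ it follows that $D_H^+\subset D_0$ and $D_H^-\subset D_0^*$. The set $\Sigma=\Sigma_0\cup\partial D_H$ and its mirror image $\Sigma^*$ consist of six disjoint curves, none of which meets $\mathbb R$. We orient them with $D_0$, $D_H$, $D_0^*$ and $D_H^*$ on the left ($+$) side.

An {\it incoming datum} is a holomorphic function $\rho:D_{H_0}\to\V$, for some $H_0$, such that
\be\label{inc}
\rho\ \text{ is flat on } D^-_{H_0},\qquad e^{-2ikL}\rho\ \text{ is flat on }D^+_{H_0}.
\ee
By (L1), it amounts to two arbitrary $\V$-valued functions in $\E$ that vanish to infinite order at $t=0$. No relation between the two is imposed. Take $H>H_0$, and for $0\le x\le L$, $t\ge0$ put
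\[
j=re^{-2i\theta}\ \text{ on }\Sigma_0,\qquad j=\rho e^{-2i\theta}\ \text{ on }\partial D_H .
\]
The RH problem is to find a $4\times4$ matrix $M(x,t,k)$ with the following properties:
\begin{itemize}
\item $M$ is holomorphic off $\Sigma\cup\Sigma^*$ and has continuous boundary values;
\item $M_+=M_-N(j)$ on $\Sigma$, and $M_+=M_-N(j)^\sharp$ on $\Sigma^*$;
\item $M\to I$ uniformly as $k\to\infty$.
\end{itemize}
Since the jumps are triangular, the block columns $M^{[1]},M^{[2]}$ satisfy
\be\label{int}
M^{[2]}(k)=e_2+\frac1{2\pi i}\int_\Sigma\frac{M^{[1]}(l)j(l)}{l-k}\,dl,\qquad
M^{[1]}(k)=e_1+\frac\alpha{2\pi i}\int_{\Sigma^*}\frac{M^{[2]}(l)\overline{j(\bar l)}}{l-k}\,dl .
\ee
Row by row, this is a closed system for $M^{[1]}|_\Sigma$ and $M^{[2]}|_{\Sigma^*}$.

This system is not singular. If $l\in\Sigma$ and $k\in\Sigma^*$, then either $|\Im(k^2-l^2)|\ge R^2$, or $l\in\Sigma_0$ and $k\in\Sigma_0^*$. In both cases
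\be\label{dist}
|k-l|\ge c/|l| .
\ee
Moreover $j$ and all its $(x,t)$-derivatives are holomorphic and flat within distance $c/|l|$ of $\Sigma$, locally uniformly in $(x,t)$. So the kernel of (\ref{int}) is bounded and continuous with respect to the finite measure $|l|^{-2}|dl|$. It is also smooth in $(x,t)$, and classical Fredholm theory applies. We denote the Fredholm determinant by $\Delta(x,t)$.

\st{Proposition 3.1.}{\it (a) The RH problem is solvable if and only if $\Delta(x,t)\ne0$, and the solution is then unique. If $\alpha=-1$, then $\Delta$ has no zeros.

(b) Where $\Delta\ne0$, the function
\be\label{rec}
Q^\rho(x,t)=2i\lim_{k\to\infty}kM_{12}(x,t,k)
\ee
is smooth and $\V$-valued and solves (\ref{nls}), and $ME$ solves its Lax pair.

(c) Solvability and $Q^\rho$ do not depend on $H$. For $t\le T$ they are unchanged when $\rho$ is replaced by $\tilde\rho$, provided $e^{-4ik^2T}(\tilde\rho-\rho)$ is an incoming datum.}

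\st{Proof.}Take a bounded solution of (\ref{int}), or of its homogeneous version, and extend it to the plane by the same formulae. By (\ref{dist}), $M^{[1]}$ is bounded and holomorphic within distance $c/|l|$ of $\Sigma$, so the density $M^{[1]}j$ is flat there. For any $k$, we may therefore deform $\Sigma$ locally so that $|l-k|\ge c/|l|$ on it. The same applies to $\Sigma^*$. Expanding $1/(l-k)$ shows that the integrals have asymptotic expansions in $1/k$ that are uniform in the whole plane. Together with the Plemelj formulae, this shows that (\ref{int}) is equivalent to the RH problem.

(a) If $\Delta\ne0$, there is a unique solution. Conversely, let $M$ be a solution. The jumps are symplectic, so $MJM^T$ is entire and equals $J$. Let $\mu$ be a row solving the homogeneous system. Then $\mu M^{-1}$ is entire and tends to zero, so $\mu=0$ and $\Delta\ne0$.

Now let $\alpha=-1$, and let $\mu$ be such a row. Since $N(j)^\sharp(\bar k)^\dagger=N(j(k))^{-1}$, the function $\mu(k)\mu(\bar k)^\dagger$ has no jumps. It tends to zero and so vanishes identically. Thus $\mu=0$ on $\mathbb R$, and hence everywhere by analyticity and the jump relations.

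(b) The solution is smooth in $(x,t)$, and its expansion $M=I+M_1/k+\cdots$ may be differentiated. Uniqueness gives $M^\sharp=M$. Together with $MJM^T=J$, this shows that $U=i[\sigma,M_1]$ has the form (\ref{lax}) with $Q=Q^\rho\in\V$. The jumps of $ME$ do not depend on $(x,t)$. Write $M\sigma M^{-1}=\sigma+R_1/k+R_2/k^2+\cdots$, where $R_1=iU$. Liouville's theorem gives
\[
(ME)_x(ME)^{-1}=-ik\sigma+U,\qquad (ME)_t(ME)^{-1}=-2i(k^2\sigma+kR_1+R_2).
\]
The identities $(M\sigma M^{-1})^2=I$ and $(M\sigma M^{-1})_x=[\U,M\sigma M^{-1}]$ give $R_2=\sigma(U^2-U_x)/2$. Hence $ME$ solves the Lax pair, and $Q^\rho$ solves (\ref{nls}).

(c) To pass from $H$ to $H'>H$, multiply $M$ on the right by $N(-\rho e^{-2i\theta})$ in $D_H\setminus D_{H'}$. To pass from $\rho$ to $\tilde\rho$, multiply it by $N((\tilde\rho-\rho)e^{-2i\theta})$ in $D_H$. Use the $\sharp$-images in the mirror domains. All these factors differ from $I$ by flat functions. $\square$

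\subsection*{\it 3.2.\, The general solution of the global relation}

Let $T_*(\rho)$ be the supremum of the $T$ for which $\Delta\ne0$ on $\Omega_T$. For $k\in D_H$ put
\be\label{gam}
\gamma(0,k)=m(0,k)\la\rho(k)\ra,\qquad \gamma(L,k)=m(L,k)\la e^{-2ikL}\rho(k)\ra .
\ee
The function $e^{-2ikx}\rho$ is flat on $D_H$ for $0\le x\le L$. Hence $\gamma(0,\cdot)$ and $\gamma(L,\cdot)$ have the expansions $\sum w_n(0)k^{-n}$ and $\sum w_n(L)k^{-n}$, where $w_n(x)$ is computed from $Q_0$. Eliminating $\rho$ gives the global relation in the form
\be\label{gr}
\gamma(L,k)=Y(k)\la\gamma(0,k)\ra,\qquad Y(k)=\phi(L,k)\phi(0,k)^{-1}.
\ee

\st{Theorem 3.2.}{\it (i) For every incoming datum we have $T_*(\rho)>0$, and $T_*(\rho)=\infty$ if $\alpha=-1$. For $T<T_*(\rho)$, the function $Q^\rho$ is a solution on $\Omega_T$ with initial value $Q_0$. Its dressed boundary values are the restrictions to $[0,T]$ of the functions $f,g\in\E$ defined by
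\be\label{fg}
\LL f=\gamma(0,\cdot),\qquad \LL g=\gamma(L,\cdot).
\ee

(ii) Every solution on $\Omega_T$ with initial value $Q_0$ equals $Q^\rho$ for some $\rho$ with $T<T_*(\rho)$.

(iii) Two incoming data give the same solution on $\Omega_T$ if and only if $e^{-4ik^2T}(\tilde\rho-\rho)$ is an incoming datum.}

\st{Proof.}Define two piecewise matrices. Let $C_0$ equal $N(r)$ on $D_0$, $N(r)^\sharp$ on $D_0^*$, and $I$ elsewhere. Let $C_1$ equal $N(\rho)$ on $D_H$, $N(\rho)^\sharp$ on $D_H^*$, and $I$ elsewhere. Given a solution on $\Omega_T$, let $\psi$ be the entire solution of its Lax pair with $\psi(x,0)=\phi(x)$. We also allow $T=0$ and $\psi=\phi$. The matrix
\be\label{M}
M=\psi\,C_0C_1E^{-1}
\ee
has the required jumps, and $M^\sharp=M$. It solves the RH problem as soon as $\eta=Me_2$ equals $e_2+O(1/k)$. Note that $|e^{-2i\theta}|=e^{2x\,\Im k+4t\,\Im k^2}$. There are three cases.

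{\it Case 1: $k\notin D_0\cup D_H$.} Here $C_0C_1e_2=e_2$, $\Im k\le2R$ and $\Im k^2\le H$. On the line $t=0$ we have $\eta=e_2$ to the left of the support. Apply Lemma 2.2(b) to the right and then upwards.

{\it Case 2: $k\in D_0\setminus D_H$.} Here $\eta(x,0)=me_2$ and $\Im k^2\le H$. Apply Lemma 2.2(b) upwards.

{\it Case 3: $k\in D_H$.} Here $M(x,0,k)=mN(e^{-2ikx}\rho)=I+O(1/k)$. This settles the case $T=0$ for every $\rho$. For $T>0$ we choose
\be\label{choice}
\rho=m(0,k)^{-1}\la\Gamma[u]\ra\ \text{ on }D_H^-,\qquad \rho=e^{2ikL}m(L,k)^{-1}\la\Gamma[v]\ra\ \text{ on }D_H^+ .
\ee
By Lemma 2.1, the differences $\Gamma[u]-m(0,k)\la0\ra$ and $\Gamma[v]-m(L,k)\la0\ra$ are flat. So (\ref{choice}) is an incoming datum, by (\ref{near}). For $k\in D_H^+$, the slope of $\eta$ on $x=L$ starts at $\Gamma[v]$, and it is therefore the solution of Lemma 2.1(b). Lemma 2.2(a) gives the estimate on $x=L$, and Lemma 2.2(b) carries it to the left. For $k\in D_H^-$ we start on $x=0$ and move to the right.

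Thus, with the choice (\ref{choice}), the matrix (\ref{M}) solves the RH problem on $\Omega_T$. By Proposition 3.1, $\Delta\ne0$ there and $ME$ solves the $x$-part of the Lax pair for $Q^\rho$. It also solves the $x$-part for the given solution, so the two potentials agree. This proves (ii).

For (i), the case $T=0$ shows in the same way that $\Delta(x,0)\ne0$ and $Q^\rho(x,0)=Q_0(x)$. Hence $T_*>0$ by continuity, and the statement for $\alpha=-1$ is Proposition 3.1(a). Let $T<T_*$ and $k\in D_H$. On $x=0$, the function $M_{12}M_{22}^{-1}$ is an $O(1/k)$ solution of (\ref{rt}), and it equals $\gamma(0,k)$ at $t=0$. Lemma 2.1(c) gives $\gamma(0,\cdot)-\Gamma[u]=O(e^{4ik^2T})$. By (L2), $f=\D u$ on $[0,T]$. The end $x=L$ is treated in the same way.

In (iii), sufficiency is Proposition 3.1(c). Conversely, equal solutions have equal $f$ and $g$ on $[0,T]$. The conclusion then follows from (\ref{fg}), (L2), (\ref{gam}) and (\ref{near}). $\square$

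\section{Forced boundary conditions}

\subsection*{\it 4.1.\, Elimination of the unknown boundary values}

Every smooth function on $[0,T]$ has an extension in $\E$, so we take $h\in\E$ in (\ref{bc}). By Theorem 3.2 and (\ref{L}), the Taylor series of $f$ and $g$ at $t=0$ are determined by $Q_0$. Hence (\ref{bc}) can hold only if, for all $n\ge0$,
\be\label{comp}
h^{(n)}(0)=Pa_n+P^\perp(b_n-Ba_n),\qquad
\begin{array}{l}a_n=2i(-4i)^n\big(w_{2n+1}(0),\,w_{2n+1}(L)\big),\\[3pt] b_n=4(-4i)^n\big(w_{2n+2}(0),\,-w_{2n+2}(L)\big).\end{array}
\ee
We then call $h$ {\it compatible} with $Q_0$.

For an incoming datum $\rho$, put
\[
\Theta(k)=\big(-\gamma(0,k),\,\gamma(L,-k)\big)=2k\hat{\bf f}_0+i\hat{\bf f}_1 .
\]
Then $4k\hat{\bf f}_0=\Theta(k)-\Theta(-k)$ and $2i\hat{\bf f}_1=\Theta(k)+\Theta(-k)$. Therefore (\ref{bc}) holds on $[0,\infty)$ if and only if
\be\label{scat}
\Theta(-k)=\mathcal S(k)\Theta(k)+b(k),\qquad k\in D_H^+,
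\ee
where, with $B_k=\frac{i}{2k}P^\perp B$,
\[
\mathcal S=(I+B_k)^{-1}(P-P^\perp+B_k),\qquad b=(I+B_k)^{-1}(2iP^\perp-4kP)\hat h .
\]
Since $P-P^\perp$ is unitary, $\|\mathcal S\|\le1+c/|k|$. Also $b=O(1/k)$.

We now express (\ref{scat}) through $\rho$. For $k\in D_H^+$ put
\be\label{Z}
Z(k)=\big(-\rho(-k),\,e^{-2ikL}\rho(k)\big).
\ee
By (\ref{inc}), $\rho$ is an incoming datum exactly when $Z$ is holomorphic and flat. Define
\[
\Phi_k(Z_0,Z_L)=\big(-m(0,k)\la-Z_0\ra,\ m(L,-k)\la Z_L\ra\big),\qquad \mathfrak s(Z_0,Z_L)=(Z_L,Z_0).
\]
Eq.~(\ref{gam}) says that $\Theta(-k)=\Phi_{-k}(Z)$ and $\Theta(k)=\Phi_k(-e^{2ikL}\mathfrak sZ)$. So (\ref{scat}) becomes
\be\label{fix}
Z=\T_k(Z):=\Phi_{-k}^{-1}\Big(\mathcal S(k)\,\Phi_k\big(-e^{2ikL}\mathfrak sZ\big)+b(k)\Big).
\ee
For each $k$ this is a rational equation in $\V^2\cong\mathbb C^6$. Its coefficients depend only on $Q_0$ and the prescribed boundary condition.

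\st{Theorem 4.1.}{\it Let $h\in\E$ be compatible with $Q_0$. For large $H$ and each $k\in D_H^+$, Eq.~(\ref{fix}) has exactly one solution in the closed unit ball, and through (\ref{Z}) it defines an incoming datum $\rho$.

Eq.~(\ref{nls}) with initial value $Q_0$ and boundary condition (\ref{bc}) has a solution on $\Omega_T$ if and only if $T<T_*(\rho)$. This solution is unique and is given by (\ref{rec}). In particular, it exists for all time if $\alpha=-1$.}

\st{Proof.}By (\ref{near}), $\T_k$ is defined on the unit ball for large $|k|$, with Lipschitz constant at most $(1+c/|k|)|e^{2ikL}|$. On $D_H^+$ we have $2\,\Im k=\Im k^2/\Re k>H/|k|$. If $LH\ge c+2$ and $H\ge4$, the Lipschitz constant is therefore at most
\be\label{lip}
e^{(c-LH)/|k|}\le e^{-2/|k|}\le1-1/|k| .
\ee

Next we show that $\T_k(0)$ is flat. The datum $\rho=0$ satisfies (\ref{bc}) with some forcing $h^0\in\E$, and hence satisfies (\ref{scat}) with the corresponding $b^0$. By (\ref{comp}), $h^0$ has the same Taylor series as $h$, so $b-b^0$ is flat. Thus $\T_k(0)=\Phi_{-k}^{-1}(\Phi_{-k}(0)+b-b^0)$ is flat.

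Increase $H$ so that $|\T_k(0)|\le1/|k|$. By (\ref{lip}), $\T_k$ is a contraction of the closed unit ball into itself. Its fixed point is a locally uniform limit of iterates, and so it is holomorphic in $k$. It is flat because $|Z|\le|k|\,|\T_k(0)|$. Hence $\rho$ is an incoming datum that satisfies (\ref{scat}). By Theorem 3.2(i), $Q^\rho$ solves the IBV problem for $T<T_*(\rho)$.

Conversely, let $\tilde Q$ solve the IBV problem on $\Omega_T$. By Theorem 3.2(ii), $\tilde Q=Q^{\tilde\rho}$ with $T<T_*(\tilde\rho)$. The functions (\ref{fg}) for $\tilde\rho$ satisfy (\ref{bc}) with some $\tilde h\in\E$, and $\tilde h=h$ on $[0,T]$. For large $H$, the corresponding $\tilde Z$ lies in the unit ball and solves (\ref{fix}) with $\tilde b$ in place of $b$. By (\ref{lip}),
\[
|\tilde Z-Z|\le|k|\,|\tilde Z-\T_k(\tilde Z)|\le c|k|\,|\tilde b-b| .
\]
By (L2), $e^{-4ik^2T}(\tilde Z-Z)$ is flat. Proposition 3.1(c) now gives $T<T_*(\rho)$ and $\tilde Q=Q^\rho$. $\square$

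\subsection*{\it 4.2.\, Solution by radicals}

Suppose that (\ref{scat}) splits into
\be\label{sep}
\gamma(0,-k)=\mathcal K_0(k)\la\gamma(0,k)\ra,\qquad \gamma(L,k)=\mathcal K_L(k)\la\gamma(L,-k)\ra,
\ee
where $\mathcal K_0$ and $\mathcal K_L$ are nonzero multiples of symplectic matrices. For the forced Dirichlet problem $f_0=h_0$, $g_0=h_L$, this holds with
\[
\mathcal K_0=N(4k\hat h_0),\qquad \mathcal K_L=N(-4k\hat h_L).
\]
The forced Neumann and Robin problems also have this form; see (\ref{KK}). Put
\be\label{mono}
\mathcal M(k)=Y(k)^{-1}\mathcal K_L(k)Y(-k)\mathcal K_0(k),\qquad \mathcal M^TJ\mathcal M=\delta(k)J .
\ee

\st{Proposition 4.2.}{\it For $k\in D_H^+$ the eigenvalues of $\mathcal M$ are $d_1,d_2,\delta/d_1,\delta/d_2$, where $|d_n|^2>|\delta|$. The numbers $d_n+\delta/d_n$ are the roots of
\[
y^2-(\tr\mathcal M)\,y+\tfrac12\big[(\tr\mathcal M)^2-\tr\mathcal M^2\big]-2\delta=0 .
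\]
The function $\gamma(0,k)$ is the slope of the two-dimensional range of $(\mathcal M-\delta/d_1)(\mathcal M-\delta/d_2)$. Then (\ref{sep}) gives $\gamma(0,-k)$, and $\rho=m(0,\cdot)^{-1}\la\gamma(0,\cdot)\ra$ on $D_H$.}

\st{Proof.}Under (\ref{sep}), each component of $\T_k(Z)$ depends only on the other component of $Z$. The map $\T_k^2$ therefore decouples. By (\ref{gr}), its second component is conjugate to $w\mapsto\mathcal M\la w\ra$. So $\gamma=\gamma(0,k)$ is a fixed point of the latter map, and by (\ref{lip}) the derivative there has spectral radius less than one. We have
\[
N(-\gamma)\,\mathcal M\,N(\gamma)=\begin{pmatrix}\delta A^{-T}&0\\ *&A\end{pmatrix}
\]
for some $A$, with eigenvalues $d_1,d_2$. The derivative is $w\mapsto\delta A^{-T}wA^{-1}$ on $\V$, and its eigenvalues include $\delta/d_1^2$ and $\delta/d_2^2$. Hence $|d_n|^2>|\delta|$. The plane of slope $\gamma$ is thus the spectral subspace of the two larger eigenvalues, which is the stated range. The quadratic equation follows by computing $\tr\mathcal M$ and $\tr\mathcal M^2$. $\square$

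\subsection*{\it 4.3.\, The map between Dirichlet and Neumann values}

\st{Corollary 4.3.}{\it Let $u,v\in C^\infty([0,T];\V^2)$, $f=\D u$ and $g=\D v$. These are the boundary values of a solution with initial value $Q_0$ if and only if the following hold:

(a) $h=(f_0,g_0)$ is compatible with $Q_0$;

(b) $f_1$ and $g_1$ agree on $[0,T]$ with the functions (\ref{fg}) obtained from Theorem 4.1 with $P=I$;

(c) $T<T_*(\rho)$, which is automatic for $\alpha=-1$.

For $Q_0=0$ the functions in (b) are given by the Dirichlet-to-Neumann map of the free Schr\"odinger equation,
\[
\hat f_1=2k\,\frac{\hat g_0-\hat f_0\cos2kL}{\sin2kL},\qquad \hat g_1=2k\,\frac{\hat g_0\cos2kL-\hat f_0}{\sin2kL}.
\]}

\st{Proof.}Necessity follows from Theorem 4.1. If (a)--(c) hold, then $Q^\rho$ has dressed boundary values $f$ and $g$. By Proposition 2.3(b), its boundary values are $u$ and $v$. For $Q_0=0$, Eq.~(\ref{gr}) reads $2k\hat f_0+i\hat f_1=e^{2ikL}(2k\hat g_0+i\hat g_1)$. Combining this with its image under $k\to-k$ gives the formulae. $\square$

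\medskip
Thus, for zero initial value, $\D$ transforms the nonlinear relation between Dirichlet and Neumann values studied in \cite[Theorem 4.2]{yan} into the linear one.

\st{Remark 4.4.}For $\alpha=1$ the time $T_*$ can be finite. Let $a,s>0$, $\xi=x+a-st$ and $\vartheta=sx/2-s^2t/4$. Then $Q=e^{i\vartheta}\xi^{-1}\diag(1,0)$ solves (\ref{nls}) and blows up at $t=a/s$. The function
\[
w=\frac{e^{i\vartheta}}{(2ik+is/2)\xi-1}\,\diag(1,0)
\]
solves (\ref{rx}), and therefore also (\ref{rt}) by Lemma 2.1(a). It is rational in $k$. By Lemma 2.1(c), (L1) and (L2), the dressed boundary values on $[0,a/s)$ are restrictions of functions in $\E$. So for any $P$ and $B$ there is a compatible $h\in\E$ with $T_*=a/s$.

\subsection*{\it 4.4.\, The limit of a long interval}

\st{Proposition 4.5.}{\it Let $\alpha=-1$ and fix $Q_0\in C_c^\infty(\mathbb R;\V)$. Let (\ref{bc}) consist of a fixed compatible condition at $x=0$ and a fixed homogeneous condition at $x=L$. As $L\to\infty$, the solution converges to a solution $Q^\infty$ of the problem on the half-line. On compact sets, the error and all its derivatives are $O(L^{-n})$ for every $n$.}

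\st{Proof.}Let $Q_0$ vanish for $x\ge L_0\ge1$, and let $L\ge L_0$. The matrix $m(L_0,k)$ is block triangular, and $m(L,k)$ arises from it by multiplying the off-diagonal block by a factor of modulus at most one. So all constants in the proof of Theorem 4.1 are uniform in $L$. We can write
\[
\T_k(Z_0,Z_L)=\big(\tau_0(e^{2ikL}Z_L),\,\tau_L(e^{2ikL}Z_0)\big),
\]
where $\tau_0$ does not depend on $L$. Here $m(L,k)\la0\ra=0$ and $m(L,-k)\la0\ra=e^{2ik(L-L_0)}w^-(L_0,-k)$, and the last factor is flat. Put $Z^\infty=(\tau_0(0),0)$. By (\ref{lip}), for every $n$,
\[
|Z-Z^\infty|\le|k|\,|\T_k(Z^\infty)-Z^\infty|\le c_n|k|^{-2n}e^{-H(L-L_0)/|k|}=O\big((L|k|)^{-n}\big).
\]
The datum defined by $Z^\infty$ vanishes on $D_H^+$, so it is incoming for every $L$. It satisfies the first component of (\ref{fix}), which is the condition at $x=0$. By Theorem 3.2(i) it gives a solution $Q^\infty$ on the half-line. For $(x,t)$ in a compact set, the operators in (\ref{int}) for $Z$ and $Z^\infty$ differ by $O(L^{-n})$, together with all derivatives. The claim follows. $\square$

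\section{The local linearizable boundary conditions}

\subsection*{\it 5.1.\, Classification}

A local affine condition at one end has the form $u(t)\in\Lambda_t$, where $\Lambda_t\subset\V^2$ is a complex affine subspace of dimension three. This includes the inhomogeneous Dirichlet and Neumann conditions and Robin conditions with any $3\times3$ matrix. In the sense of Sklyanin \cite{skl} and Fokas \cite{f97}, the condition is {\it linearizable} if for real $k\ne0$ there is an invertible matrix $K(t,k)$ with
\be\label{K}
K_t=\W(-k)K-K\W(k)\qquad\text{for all }u\in\Lambda_t .
\ee
The matrix $K$ may depend on the prescribed data, but not on the unknown boundary values. A {\it spin rotation} is a map $Q\mapsto VQV^T$ with $V\in U(2)$. It preserves (\ref{nls}).

\st{Theorem 5.1.}{\it A local affine condition is linearizable if and only if it is independent of $t$ and, after a spin rotation, is one of the following. Here $\chi\in\mathbb R$ and $\kappa_\pm=\pm2k+i\chi$.
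\[
\begin{array}{lll}
{\rm (I)}& q_1=q_0=q_{-1}=0,& K=I;\\[3pt]
{\rm (II)}& q_{1x}=\chi q_1,\ \ q_{0x}=\chi q_0,\ \ q_{-1x}=\chi q_{-1},\quad& K=\diag(\kappa_-,\kappa_-,\kappa_+,\kappa_+);\\[3pt]
{\rm (III)}& q_1=q_{-1}=0,\ \ q_{0x}=0,& K=\diag(1,-1,1,-1);\\[3pt]
{\rm (IV)}& q_0=0,\ \ q_{1x}=\chi q_1,\ \ q_{-1x}=-\chi q_{-1},& K=\diag(\kappa_-,\kappa_+,\kappa_+,\kappa_-).
\end{array}
\]
In particular, no inhomogeneous local affine condition is linearizable.}

\st{Proof.}Substitution shows that the four matrices satisfy (\ref{K}) for all complex $k$. For the converse, fix a real $k\ne0$.

{\it $K$ is block diagonal.} Consider the directions $(a,b)$ of $\Lambda_t$. The space of their first components and the space of those $b$ with $(0,b)$ a direction have dimensions that add up to three. One of the two spaces thus has dimension at least two. It contains an invertible matrix, because $\det$ is a nondegenerate quadratic form on $\V$. Substitute $u+\lambda(a,b)$, $\lambda\in\mathbb C$, into (\ref{K}).

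If $a$ is invertible, the coefficient of $|\lambda|^2$ shows that $K$ commutes with $\diag(aa^\dagger,-a^\dagger a)$. If $a=0$ and $b$ is invertible, the coefficients of $\lambda$ and $\bar\lambda$ show that $K$ commutes with $\left(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right)$ and its adjoint, and hence with $\diag(bb^\dagger,-b^\dagger b)$. In either case one block is positive definite and the other negative definite. So $K=\diag(K_1,K_2)$.

{\it The condition is homogeneous and constant.} With $X_\pm=\pm2ku_0+iu_1$, the off-diagonal blocks of (\ref{K}) are
\be\label{off}
K_1X_+=X_-K_2,\qquad K_2X_+^\dagger=X_-^\dagger K_1 .
\ee
The first equation defines a linear subspace of $\V^2$ on which $u\mapsto X_+$ is injective. This subspace has dimension at most three and contains $\Lambda_t$, so it equals $\Lambda_t$. Hence $0\in\Lambda_t$, and (\ref{K}) with $u=0$ gives $K_t=0$. Thus $\Lambda_t=\Lambda$ is constant, and $X_+$ ranges over all of $\V$. The upper diagonal block of (\ref{K}) gives
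\be\label{dia}
[K_1,u_0u_0^\dagger]=0\quad\text{on }\Lambda .
\ee

{\it Normal form.} If $AX=XA'$ for all $X\in\V$, then $A=A'$ is scalar. Eq.~(\ref{off}) gives $K_1^\dagger K_1X=XK_2^\dagger K_2$ on $\V$. After scaling $K$, we may therefore assume that $K_1$ and $K_2$ are unitary. The symmetry of $X_-$ gives $K_2^TK_1X=XK_1^TK_2$, so $K_2^TK_1$ is scalar. Thus $\Lambda$ is given by $X_-=GX_+G^T$, where $G$ is a unitary multiple of $K_1$.

After a spin rotation, $G=\diag(\omega_1,\omega_2)$. The $(n,l)$ entry $q$ of $Q$ then satisfies
\[
-2kq+iq_x=\omega_n\omega_l(2kq+iq_x).
\]
This means $q=0$ if $\omega_n\omega_l=1$. Otherwise it means $q_x=\chi q$, where the real number $\chi$ is defined by $\omega_n\omega_l=\kappa_-/\kappa_+$. Inverting $\omega_n\omega_l$ changes the sign of $\chi$.

If $\omega_1=\omega_2$, we obtain (I) or (II). If $\omega_1\ne\omega_2$, then (\ref{dia}) requires $q_1\bar q_0+\beta q_0\bar q_{-1}=0$ on $\Lambda$. So either $q_0=0$ on $\Lambda$, or $q_1=q_{-1}=0$ on $\Lambda$. In the first case $\omega_1\omega_2=1$ and $\omega_1^2\ne1$, which is (IV). In the second case $\omega_1^2=\omega_2^2=1$ and $\omega_1\omega_2=-1$, which is (III). $\square$

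\medskip
Conditions (I) and (II) are those of \cite{yan}. Condition (IV) adds a boundary term proportional to $|q_1|^2-|q_{-1}|^2$ to the energy, as a magnetic field localized at the wall would. Integrable conditions for multicomponent NLS equations were studied in \cite{hs,cz}, and reflection matrices of the algebraic type of (IV) occur for the $O(N)$ sigma model \cite{mor}. What we claim is the completeness of the list and the solution of the corresponding problems.

\subsection*{\it 5.2.\, Global solution from the initial value}

Take conditions $\Lambda^0$ and $\Lambda^L$ from Theorem 5.1 at the two ends. Each may have its own type, parameter and spin rotation. Let $K^0,K^L$ be their matrices. These conditions have the form (\ref{bc}) with $B$ self-adjoint. For $k\in D_H$, the first equation in (\ref{off}) still defines $\Lambda$, by the same dimension count. Hence the forced conditions $f-a\in\Lambda^0$ and $g-a'\in\Lambda^L$, with given $a,a'\in\E$, take the form (\ref{sep}) with
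\be\label{KK}
\mathcal K_0=N\big(\LL a(-k)\big)K^0(k)N\big(-\LL a(k)\big),\qquad
\mathcal K_L=N\big(\LL a'(k)\big)K^L(-k)N\big(-\LL a'(-k)\big).
\ee
So Proposition 4.2 applies to them. Without forcing, they are the classical conditions.

\st{Theorem 5.2.}{\it Let $\alpha=\pm1$, and impose $u(t)\in\Lambda^0$ and $v(t)\in\Lambda^L$. Suppose that the initial value and all its formal time derivatives $Q^{(n)}$, computed from (\ref{nls}), satisfy these conditions. Then the IBV problem has a unique smooth solution on $[0,L]\times[0,\infty)$. It is given by (\ref{rec}), where $\rho$ is obtained from Proposition 4.2 with
\[
\mathcal M(k)=Y(k)^{-1}K^L(-k)Y(-k)K^0(k).
\]
The jumps depend only on $Q_0$ and on the parameters of the boundary conditions, and $\Delta$ has no zeros.}

\st{Proof.}First we show that $u(t)\in\Lambda^0$ implies $\D u(t)\in\Lambda^0$. Extend $u$ with values in $\Lambda^0$, and let $w$ be the solution of Lemma 2.1(b). By (\ref{K}), $K^0(k)\la w(t,k)\ra$ solves (\ref{rt}) with $-k$ in place of $k$, and it vanishes for large $t$. Hence $\Gamma[u](-k)=K^0(k)\la\Gamma[u](k)\ra$. This is the first equation of (\ref{off}) for $(\hat f_0,\hat f_1)$, so $f$ takes values in $\Lambda^0$. The same holds at $x=L$.

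Every solution of the classical problem on $\Omega_T$ therefore satisfies (\ref{bc}) with $h=0$. By Theorem 4.1 it equals $Q^\rho$, and $T<T_*(\rho)$. It remains to show that a solution exists for every $T$.

The operator $A=-\partial_x^2$ with these boundary conditions is self-adjoint. Its form domain is
\[
\mathcal H=\{Q\in H^1(0,L;\V):\ P{\bf u}_0=0\},\qquad {\bf u}_0=(Q(0),Q(L)),
\]
and $e^{-itA}$ is a strongly continuous group on $\mathcal H$. The zero, diagonal and off-diagonal matrices in $\V$ are each preserved by $Q\mapsto QQ^\dagger Q$. So this map is a real polynomial map of $\mathcal H$ into itself. By hypothesis, each $Q^{(n)}$ lies in the domain of $A$. The equation then shows that $AQ^{(n)}\in\mathcal H$, so $Q^{(n)}$ lies in the domain of the generator on $\mathcal H$.

We use two standard results \cite[Theorems 6.1.4 and 6.1.5]{pazy}. For a locally Lipschitz nonlinearity there is a mild solution, which continues as long as its norm stays bounded. If the nonlinearity is $C^1$ in time and in the unknown, and the initial value lies in the domain of the generator, then this solution is $C^1$ in time and classical.

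The resulting solution conserves $\|Q\|_{L^2}$ and the energy
\[
\|Q_x\|_{L^2}^2+(B{\bf u}_0,{\bf u}_0)+\alpha\int_0^L\tr(QQ^\dagger)^2\,dx .
\]
Since $\|Q\|_{L^\infty}^2\le c\|Q\|_{L^2}\|Q\|_{H^1}$, these quantities bound $\|Q\|_{H^1}$, and the solution is global.

Suppose that $Q\in C^n([0,\infty);\mathcal H)$ with $n\ge1$. Differentiating Duhamel's formula shows that $\partial_t^nQ$ is the mild solution, with initial value $Q^{(n)}$, of an affine equation with $C^1$ coefficients. Hence $Q\in C^{n+1}([0,\infty);\mathcal H)$. Finally, (\ref{nls}) converts smoothness in $t$ into smoothness in $x$. $\square$

\st{Remark 5.3.}The same proof applies to the twisted periodic condition $v=VuV^T$ with $V\in U(2)$, because $\D$ commutes with spin rotations. Here $\ker P=\{(a,VaV^T):a\in\V\}$ and $B=0$, and $\rho$ is given by (\ref{fix}) with $h=0$.

\section{Conclusions and discussions}

For the integrable spin-1 GP system on an interval, the global relation has the general solution (\ref{gam}). Every smooth solution of the system comes from an RH problem with triangular jumps on disjoint curves, whatever the zeros of the spectral functions may be. In the dressed boundary variables, each condition (\ref{bc}) with compatible forcing reduces to the finite-dimensional equation (\ref{fix}). The local linearizable conditions form four families, and for these the classical problem is solved for all time from the initial value.

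Two questions remain open here. The first is the behaviour as $t\to\infty$, for which the explicit jumps may be a starting point for the nonlinear steepest descent method \cite{dz}. The second concerns the undressed inhomogeneous Dirichlet problem. Corollary 4.3 characterizes its Neumann values, but the resulting equation for them is still nonlinear and nonlocal in time.

\end{document}
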